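# The Finite Lifetime of Hydrodynamically Trapped Optical Solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dark soliton that meets a rarefaction wave or a dispersive shock wave of the defocusing nonlinear Schrödinger (NLS) equation either tunnels through it or is trapped. Modulation theory describes both outcomes by one phase relation and predicts that trapping is permanent. We derive the next term of this relation from the NLS equation, with error bounds, for barriers of arbitrary shape. For a tunneling soliton the new term is an explicit constant. For a trapped soliton it grows logarithmically in time and eventually cancels the leading term. A soliton of inverse width $\kappa_+$, launched a large distance $X$ from the barrier, therefore has a finite lifetime $T\propto e^{3\kappa_+X}$, and we compute the prefactor. In a rarefaction wave its amplitude decays as $[\ln(T/t)/t]^{2/3}$. At times of order $T$ it dissolves through an Airy-function profile, which is the same for rarefaction waves and dispersive shock waves.

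## I. Introduction

A quantum particle that classical mechanics would confine forever can escape after an exponentially long time, because its state is a resonance rather than a bound state [1]. We show that a similar mechanism limits the life of a dark soliton captured by a large-scale flow of light.

In a fiber with normal dispersion, a jump in the input signal develops into rarefaction waves (RWs) and dispersive shock waves (DSWs) [2,3]. Sprenger, Hoefer and El [4], building on [5], treated these waves as barriers for an incident dark soliton. From Whitham modulation theory they obtained the amplitude and phase shift of a tunneling soliton, the criterion for trapping, and a reciprocity between RWs and DSWs. Their approach has since been developed in several directions [6–8]. It is a formal, leading-order theory, in which a trapped soliton weakens algebraically but never ceases to be a soliton.

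The closest spectral results concern the Korteweg–de Vries (KdV) equation. Ablowitz, Luo and Cole [9] computed the phase shift of a transmitted soliton by inverse scattering. They associated trapping with a "pseudo-embedded eigenvalue" exponentially near the continuous spectrum; see also [6]. Mucalica and Pelinovsky [10] identified this point as a resonance and observed numerically that the trapped soliton fades. They also showed that a real Darboux transformation cannot produce it.

Rigorous descriptions of solitons in modulated backgrounds are available when the soliton is a true eigenvalue [11,12]. Long-time asymptotics are also known for fixed step-like NLS data [13–16]. These do not describe trapping, because they are not uniform as a resonance approaches the spectrum. To our knowledge, the fate of a trapped soliton has not been determined.

In this paper we write the solution as an exact Darboux transform, taken at the complex resonance, of a solution whose scattering data are exponentially close to those of the bare barrier. Nonlinear steepest descent [13,17] applies to the latter uniformly in $X$. We obtain three results.

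- The tunneling relations of [4] are proved and completed by their order-one term, without a simple-wave restriction on the barrier [Eq. (20)].
- A trapped soliton is followed inside a RW or a DSW for exponentially long times, over which it departs from the modulation prediction [Eqs. (22), (25), (26)].
- The trapped soliton dissolves at an explicit time $T$, through a universal profile [Eqs. (21), (28), (29)].

## II. Problem formulation

We study the equation
$$i\psi_t=-\tfrac12\psi_{xx}+|\psi|^2\psi. \tag{1}$$
A plane wave $\sqrt\rho\,e^{i\phi}$, with $\phi=ux-(u^2/2+\rho)t+\text{const}$, is labeled by its Riemann invariants $r=u/2-\sqrt\rho$ and $s=u/2+\sqrt\rho$. For each $\lambda_0\in(r,s)$ it supports the dark soliton
$$|\psi|^2=\rho-\kappa^2\operatorname{sech}^2\kappa(x-ct-x_0),\qquad \kappa^2=(\lambda_0-r)(s-\lambda_0),\quad c=\lambda_0+\tfrac12(r+s). \tag{2}$$
The parameter $\lambda_0$ is the invariant $r_3$ of [4].

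The *barrier* $\psi^0$ is a solution whose smooth initial data equal plane waves $\psi_\pm$ for $\pm x\ge L$, where $\max r_\pm<\min s_\pm$. Its profile on $[-L,L]$ is arbitrary.

The solution $\psi$ also contains a soliton with parameter $\lambda_0$ and inverse width $\kappa_+$, centered at $x=X\gg1$. Put $\eta=e^{-2\kappa_+X}$. We assume that $\psi(x,0)$ is smooth and equals $\psi_-$ for $x\le-L$. For $x\ge L$ it equals the exact soliton whose left limit is $\psi_+$. On $[-L,L]$ it differs from $\psi^0(x,0)$ by $O(\eta)$ in $C^1$. There are two cases:
$$\text{tunneling: }\ \max r_\pm<\lambda_0<\min s_\pm,\qquad \text{trapping: }\ s_-<\lambda_0<s_+. \tag{3}$$
The case $r_+<\lambda_0<r_-$ reduces to trapping under $\psi\to\bar\psi(x,-t)$.

In the trapping case the jump in $s$ produces a RW for $t>0$ and a DSW for $t<0$. The symmetry $\psi\to\bar\psi(-x,-t)$ turns the latter into a forward-time DSW that the soliton enters from behind. One initial condition therefore covers both kinds of trapping.

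These solutions exist for all $t$. Subtracting a smooth function that equals the limiting plane waves for large $|x|$ leaves a defocusing equation with bounded coefficients and localized forcing. Its energy plus a large multiple of its mass controls the $H^1$ norm and grows at most exponentially. Smoothness and rapid decay then persist in the usual way.

Equation (1) is the compatibility condition of
$$v_x=(i\lambda\sigma_3+Q)v,\qquad v_t=\big[-\lambda(i\lambda\sigma_3+Q)+\tfrac i2\sigma_3(Q_x-Q^2)\big]v,\qquad Q=\begin{pmatrix}0&\psi\\ \bar\psi&0\end{pmatrix}, \tag{4}$$
where $\sigma_j$ are the Pauli matrices. The map $v^*(\lambda)=\sigma_1\overline{v(\bar\lambda)}$ preserves solutions. For scalars we write $a^*(\lambda)=\overline{a(\bar\lambda)}$. If $v$ and $\tilde v$ solve (4) at the spectral points $z$ and $\lambda$, then
$$(v^\dagger\sigma_3\tilde v)_x=i(\lambda-\bar z)\,v^\dagger\tilde v,\qquad v^\dagger\sigma_3\tilde v=-\det(\sigma_1\bar v,\tilde v). \tag{5}$$

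For a plane wave, (4) has the fundamental solution
$$\Phi=e^{i\phi\sigma_3/2}\beta^{\sigma_2}e^{ik[x-(\lambda+u/2)t]\sigma_3},\qquad \beta=\Big(\frac{\lambda-s}{\lambda-r}\Big)^{1/4},\quad k=\sqrt{(\lambda-r)(\lambda-s)}. \tag{6}$$
Unless stated otherwise, functions are defined in the upper half-plane and continued from there. On the bands $\mathbb R\setminus[r,s]$, the map $*$ exchanges the columns of $\Phi$. On the gap $(r,s)$, it reverses the sign of the first column and fixes the second.

Let $\Psi_+=(f,\tilde f)$ and $\Psi_-=(\tilde g,g)$ be the Jost matrices, asymptotic to (6) as $x\to\pm\infty$. Write $\Psi_+=\Psi_-A$ and $a=A_{11}=\det(f,g)$. We use the following standard facts (see, e.g., [13,15]). The functions $f,g,a$ are analytic for $\operatorname{Im}\lambda>0$, and $a\ne0$ there. As $\lambda\to\infty$ with $\operatorname{Im}\lambda\ge0$, the vectors $f$ and $g$ approach their plane-wave forms. Finally, $\psi=-2i\lim_{\lambda\to i\infty}\lambda g_1/g_2$.

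A superscript $0$ refers to the barrier. In the tunneling case we assume $a^0(\lambda_0)\ne0$, so that the barrier does not already contain the same soliton.

We need three regions of the flow. Each is parametrized by a point $b=b(x/t)$ and has its own local spectral gaps. Let $Y(\lambda)$ be the square root of the monic polynomial vanishing at the gap endpoints, positive for large real $\lambda$.

| Region | Gaps | $x/t$ | Phase $\theta(\lambda)$ |
|---|---|---|---|
| Plateau, $t>0$ | $(r_+,s_-)$ | $b+(r_++s_-)/2$ | $t(b-\lambda)Y$ |
| RW, $t>0$ | $(r_+,b)$ | $(3b+r_+)/2$ | $t(b-\lambda)Y$ |
| DSW, $t<0$ | $(r_-,s_-)$, $(b,s_+)$ | Eq. (7) | Eq. (7) |

For the DSW,
$$\theta=-2t\int_b^\lambda\frac{(l-b)(l-\nu_1)(l-\nu_2)}{Y(l)}\,dl,\qquad \frac xt=b+2\nu_1+2\nu_2-r_--s_--s_+ . \tag{7}$$
The numbers $\nu_1,\nu_2$ are fixed by requiring that the integral over each gap vanish, so one lies in each gap. The right side of the second equation is the Whitham velocity of $b$, which increases strictly with $b$ [18]. In all three regions $\theta=x\lambda-t\lambda^2+O(1)$ as $\lambda\to\infty$. In the one-gap regions, $\rho$, $\kappa$ and $c$ denote the local values given by (2).

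Fix a compact interval $J$ with $\lambda_0$ in its interior. For trapping it is any such subinterval of $(s_-,s_+)$. For tunneling it is a short interval on which $a^0\neq0$. Let $B=\{\operatorname{Re}\lambda\in J,\ |\operatorname{Im}\lambda|\le h\}$ with $h$ small, and let $b$ range over a compact part of the interior of $J$. All estimates below are uniform in $X$, $x$ and $t$, once $X$ and $|t|$ exceed fixed constants. The symbol $\asymp$ means that the ratio of two quantities lies between positive constants.

With $\Theta(x,t)=\operatorname{Im}\theta(\lambda_0)$, the soliton trajectory of modulation theory is
$$\Theta=\kappa_+X. \tag{8}$$
On the plateau $\Theta=\kappa(x-ct)$, and for $r_+=r_-$ Eq. (8) is the phase relation of [4]. In the RW $\Theta=t\kappa^3/(\lambda_0-r_+)$, so (8) predicts an amplitude $\kappa^2\propto(X/t)^{2/3}$ for all time. Our problem is to find what replaces (8).

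## III. Hydrodynamic soliton tunneling and trapping

### A. Separating the soliton from the barrier

Let $v$ solve (4) at $\lambda=z$. Let $\tau$ be real and nonvanishing, with $\tau_x=|v|^2$ and $v^\dagger\sigma_3v=-2\tau\operatorname{Im}z$. The Darboux transformation [19] multiplies solutions of the $x$-equation by a matrix $D$ and changes the potential as follows:
$$D=I+\frac{i\,vv^\dagger\sigma_3}{(\lambda-\bar z)\tau},\qquad \psi\to\psi-\frac{2v_1\bar v_2}{\tau},\qquad |\psi|^2\to|\psi|^2-(\ln\tau)_{xx}. \tag{9}$$
For nonreal $z$ it also preserves the $t$-equation, and hence (1). By continuity, the same is true for $z\in(r_+,s_+)$ when $v$ decays at $+\infty$ and $\tau=-\int_x^\infty|v|^2$.

The initial soliton is the transform $D_s$ of $\psi_+$ with
$$z=\lambda_0,\quad v=\gamma\Phi_+e_2,\quad \tau=1+e^{2\kappa_+(x-X)},\qquad \gamma^2=\frac{\eta}{K_+},\quad K_+=\frac{\sqrt{\rho_+}}{2\kappa_+^2}.$$
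Let $F$ be the solution of (4) equal to $(\lambda-\lambda_0)D_s\Phi_+e_1$ for $t=0$, $x\ge L$. It is a multiple of $f$, is analytic in $B$, and satisfies $F^*=-F$. At $x=L$, $t=0$ we have $g=g^0+O(\eta)$ and
$$F=(\lambda-\lambda_0)f^0+i\gamma^2\tilde f^0+O(\eta|\lambda-\lambda_0|+\eta^2). \tag{10}$$

Write $g^0=a^0\tilde f^0-\tilde af^0$. In the trapping case $\det(g^{0*},g^0)=1$ on $J$. This reads $2\operatorname{Re}(\overline{a^0}\,\tilde a)=1$, so $a^0\ne0$ on $J$ in both cases. By (10) and Rouché's theorem, $\det(F,g)$ has exactly one zero in $B$,
$$\bar z=\lambda_0-i\gamma^2\,\tilde a(\lambda_0)/a^0(\lambda_0)+O(\eta^2).$$
From now on $z$ denotes the conjugate of this zero.

For trapping, the zero is a resonance of width $\varepsilon=\operatorname{Im}z=\gamma^2/(2|a^0(\lambda_0)|^2)+O(\eta^2)$. We put $\tau_0=1/(2\varepsilon)$.

For tunneling, $\det(F,g)$ is real on $J$, so $z$ is a real eigenvalue. We put $\tau_0=\int_{\mathbb R}|g(z)|^2dx$. By (10), $F(z)=c_0g(z)$ with $c_0=i\gamma^2/a^0(\lambda_0)+O(\eta^2)$. Equation (5) gives $\partial_\lambda\det(F,g)|_{z}=-ic_0\tau_0$, which also shows that $\tau_0$ is independent of $t$.

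In both cases, therefore,
$$\tau_0=|a^0(\lambda_0)|^2K_+e^{2\kappa_+X}\,[1+O(\eta)]. \tag{11}$$

Let $\hat\psi$ be the transform (9) of $\psi$ with $v=F(z)$ and $\tau=-\int_x^\infty|v|^2$. To find its scattering data, we take the limits of the Darboux matrices at $t=0$, for $\lambda\notin B$, in the frames rotating with $\phi_\pm$.

As $x\to+\infty$, $D_s\to I+2i\kappa_+mm^\dagger\sigma_3/(\lambda-\lambda_0)$, where $m$ is a unit vector with $m^\dagger\sigma_3m=0$. The direction of $F(z)$ tends to $m+O(\eta)$. Hence $D\to I-2i\kappa_+mm^\dagger\sigma_3/(\lambda-\lambda_0)+O(\eta)$, and $DD_s\to I+O(\eta)$.

As $x\to-\infty$, $D\to I$ in the tunneling case. In the trapping case $F(z)\propto g^*(z)$, which is a single exponential for $x\le-L$. On that half-line $D$ is therefore a constant matrix $I+O(\eta)$, and $\hat\psi(x,0)$ is exactly a plane wave.

These limits rotate the far-field phases by $O(\eta)$ and multiply the columns of (6) by factors $1+O(\eta)$. On the two half-lines, the Jost matrices of $\hat\psi$ are plane-wave solutions multiplied by rational matrices with poles only in $B$. Since also $D_s=I+O(\eta/\lambda)$ at $x=L$, integration of (4) across $[-L,L]$ gives
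$$\hat a=a^0[1+O(\eta)],\qquad \hat A_{jk}=A^0_{jk}+O\Big(\frac{\eta}{1+|\lambda|}\Big),\qquad A^0_{jk}=O\Big(\frac1{1+|\lambda|}\Big)\quad(j\ne k). \tag{12}$$
This holds for $0\le\operatorname{Im}\lambda\le h$ outside $B$, away from the branch points and the zeros of $a^0$, and on all of $\partial B$.

Inside $B$, $\hat f$ is analytic because it is the decaying Jost solution on a gap. The same is true of $\hat g$ for tunneling. For trapping, $\hat g$ is analytic because $\hat\psi(x,0)$ is a plane wave on the left. By the maximum principle, $\hat a=a^0[1+O(\eta)]$ throughout $B$. Thus $\hat\psi$ has no eigenvalue or resonance near $\lambda_0$.

The transformation is inverted by
$$\psi=\hat\psi-\frac{2v_1\bar v_2}{\tau},\qquad v=\hat g(z),\qquad 
\tau=\begin{cases}-v^\dagger\sigma_3v/(2\varepsilon)&\text{(trapping)},\\[2pt] \tau_0+\int_{-\infty}^x|v|^2&\text{(tunneling)}.\end{cases} \tag{13}$$
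For trapping, $\hat g(z)\propto D(z)g(z)$ lies in the range of $D(z)$, which is spanned by $\sigma_1\overline{F(z)}$. Substitution gives (13), which is unchanged by rescaling $v$. For tunneling, (5) gives $\hat g(z)=\lim_{\lambda\to z}Dg=\tau_0\,g(z)/\int_x^\infty|g(z)|^2$. Then $\tau=\tau_0^2/\int_x^\infty|g(z)|^2$, and (13) follows again.

Equation (13) is exact for all $x$ and $t$. From here on, $f,g,a,A,\Psi_\pm$ refer to $\hat\psi$.

### B. Eigenfunctions of the barrier

The shape of the barrier enters through the functions
$$\ln S(\lambda)=\frac{Y(\lambda)}{\pi i}\int_b^\infty\operatorname{Re}\frac{\ln a(l)}{Y(l)}\,\frac{dl}{l-\lambda},\qquad p=\begin{cases}1/S,&t>0,\\ S/a,&t<0.\end{cases} \tag{14}$$
The branch of $\ln a$ is continuous in the upper half-plane. On the plateau we choose the sign of $\Psi_-$ and the branch so that $\ln a$ is real on $J$. For the DSW we add to the density in (14) a real multiple of $1/|Y|$ on $(r_-,s_-)$, chosen to make the total integral of the density zero.

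Let $N(\lambda)$ be analytic off the closed gaps, with $N(\infty)=I$, with at most inverse fourth-root singularities, and with
$$N(\lambda+i0)=N(\lambda-i0)\,e^{i\Omega\sigma_3}\,i\sigma_2$$
on each gap. Here $\Omega=0$, except on the DSW gap $(r_-,s_-)$, where $\Omega=2(\operatorname{Re}\theta-\arg S)$ is independent of $\lambda$.

For one gap, $N=\beta^{\sigma_2}$. For two gaps, the problem is known to have a unique solution for every real $\Omega$ [13,20]. It is given by theta functions, has unit determinant, and is smooth in $b$ and $\Omega$. With $b$ frozen, its columns give the Bloch solutions of (4) for a periodic wave. We put $\psi_N=-2i\lim_{\lambda\to\infty}\lambda N_{12}$, which equals $\sqrt\rho$ for one gap.

For the RW and the DSW, let $\varsigma=\operatorname{sgn}t$. Define $\zeta(\lambda)$, analytic in $B$ and positive on the gap side of $b$, together with an Airy vector $\mathbf w$ and a matrix $C$, by
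$$\tfrac23\zeta^{3/2}=-i\theta,\qquad \mathbf w=\sqrt{\frac\pi2}\binom{w}{w'},\quad w=\operatorname{Bi}+i\varsigma\operatorname{Ai},\qquad C=\frac1{\sqrt2}\begin{pmatrix}-i\varsigma&1\\ i\varsigma&1\end{pmatrix}. \tag{15}$$
Put $q=p\sqrt{aa^*}$ and $G=g\sqrt{aa^*}/a$.

The Appendix proves the following. There is a real phase $\chi(x,t)$ such that
$$\hat\psi=e^{2i\chi}\psi_N+O(1/|t|)=\psi^0+O(\eta+1/|t|). \tag{16}$$
On compact subsets of the interior of $B$,
$$G=RH\,\mathbf w(\zeta),\qquad R=e^{i\chi\sigma_3}[I+O(1/|t|)],\qquad H=Nq^{-\sigma_3}C^{-1}\zeta^{\sigma_3/4}. \tag{17}$$
The matrices $R$ and $H$ are analytic, $\det RH=i\varsigma$, and the columns of $RH$ are fixed by $*$. The matrix $\tilde H=H|t|^{-\sigma_3/6}$ and its inverse are bounded. The function $q$ is positive on the gap, and $\ln q=O(|\lambda-b|^{1/2})$.

On the plateau, the errors $O(1/|t|)$ become $O(e^{-c_1t})$ with $c_1>0$, and (17) is replaced by
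$$g=ap\,e^{-i\theta}RNe_2. \tag{18}$$
In every region, computing $p$, $\Omega$ and $\chi$ from the bare barrier changes them by $O(\eta)$.

### C. The phase relation

Suppose that $\lambda_0$ lies in a local gap, and let $N_2=Ne_2$. Define, at $\lambda=\lambda_0$,
$$K=i\det(N_2,\partial_\lambda N_2),\qquad y=\Theta-\kappa_+X+\ln p+\tfrac12\ln\frac K{K_+}. \tag{19}$$
For one gap, $K=\sqrt\rho/(2\kappa^2)$. We now show that the soliton is located at $y=0$. This is the relation that replaces (8).

*Tunneling.* By (5) and (18),
$$\int_{-\infty}^x|v|^2=i\det(g,\partial_\lambda g)\big|_z=K\,|ap\,e^{-i\theta}|^2\,[1+O(e^{-c_1t})],$$
with all factors evaluated at $z$. We substitute this in (13) and use (11). On the plateau the result is
$$\begin{aligned}|\psi|^2&=\rho-\kappa^2\operatorname{sech}^2\kappa(x-ct-x_-)+O(e^{-c_1t}),\\
\kappa x_-&=\kappa_+X+\ln\frac{\kappa}{\kappa_+}-\frac14\ln\frac{\rho}{\rho_+}+\frac\kappa\pi\int_{\lambda_0}^\infty\operatorname{Re}\frac{\ln a^0(l)}{Y(l)}\,\frac{dl}{l-\lambda_0}+O(\eta).\end{aligned} \tag{20}$$
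Here $\kappa$ and $c$ are given by (2) with $(r,s)=(r_+,s_-)$ and with $\lambda_0$ replaced by $z=\lambda_0+O(\eta)$.

For $r_+=r_-$, this proves the amplitude relation of [4] up to $O(\eta)$, for both RWs and DSWs. The first term of $\kappa x_-$ is the phase relation of [4]. The remaining terms shift the soliton by an amount comparable to its width, and the integral depends on the interior of the barrier as well as on its far field.

*Trapping.* Let $\Gamma$ be the value at $b=\lambda_0$ of $\lim_{\lambda\to b}|\theta_\lambda|/(|t|\,|\lambda-b|^{1/2})$. Explicitly,
$$\Gamma_{\rm RW}=\tfrac32\sqrt{\lambda_0-r_+},\qquad \Gamma_{\rm DSW}=\frac{2(\lambda_0-\nu_1)(\nu_2-\lambda_0)}{\sqrt{(\lambda_0-r_-)(\lambda_0-s_-)(s_+-\lambda_0)}}.$$
We define
$$T=\frac1{\Gamma\varepsilon^{3/2}}=\frac{\rho_+^{3/4}\,|a^0(\lambda_0)|^3}{\Gamma\kappa_+^3}\,e^{3\kappa_+X}\,[1+O(\eta)], \tag{21}$$
together with $\delta=(|t|/T)^{2/3}$ and $\Lambda=\ln(T/|t|)$.

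Let $d=|b-\lambda_0|$, so that $\Theta\asymp|t|d^{3/2}$. Consider the zone $\Theta_0\le\Theta\le\Lambda$, where $\Theta_0$ is a large constant. There $\delta\le e^{-2\Theta/3}$, and so
$$\eta/d+\eta|\theta_\lambda|=O(\delta\Theta^{1/3})=O(1/\Theta).$$
This estimate allows us to replace $z$ by $\lambda_0$ below.

Near $b$, $N$ is an invertible analytic matrix times $[\varsigma(b-\lambda)]^{-\sigma_3/4}C$ (see the Appendix). Hence $K=1/(4d)+O(d^{-1/2})$. For any $d>0$, Eq. (5) applied to the frozen wave expresses $K$ as the integral of a squared decaying Bloch solution, so $K>0$. By compactness, $K\asymp1/d$. The same factorization shows that $|N|^2\asymp d^{-1/2}$, and that $N(\lambda')^{-1}N(\lambda)$ is bounded, on a disc about $\lambda_0$ whose radius is a small multiple of $d$.

Split $G=G_1+G_2$ into its Bi and Ai parts, so that $G^*=G_1-G_2$. On the disc, (17) and the Airy asymptotics give
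$$G_1=qe^{-i\theta}n,\qquad n=RN[e_2+O(1/\Theta)],\qquad G_2=-\tfrac12q^{-1}e^{i\theta}RN[e_1+O(1/\Theta)].$$
We take $v=G(z)$ in (13). Then $2\varepsilon\tau=\det(G^*(\bar z),G(z))$ has three contributions.

- The mixed terms sum to $1+O(1/\Theta)$.
- The $G_2$–$G_2$ term is $O(e^{-2\Theta})$.
- The $G_1$–$G_1$ term is $|qe^{-i\theta}|^2\det(n(\bar z),n(z))$.

For the last term, note that $\det(n(\lambda'),n(\lambda))$ and $\det(N_2(\lambda'),N_2(\lambda))$ are bounded on the disc, differ by $O(1/\Theta)$, and vanish at $\lambda'=\lambda$. Cauchy's estimate gives $\det(n(\bar z),n(z))=2\varepsilon K[1+O(1/\Theta)]$.

With (11), we obtain $\tau=\tau_0(1+e^{2y})[1+O(1/\Theta)]$. Since $\bar N_{22}=N_{12}$ on the gap, (13) becomes
$$\psi=e^{2i\chi}\Big[\psi_N-\frac{N_{12}(\lambda_0)^2}{K}\,(1+\tanh y)+O\big(\sqrt d/\Theta\big)\Big]. \tag{22}$$
The coefficient of $1+\tanh y$ has modulus $\asymp\sqrt d$, so the relative error is $O(1/\Theta)$. In the DSW, (22) describes the defect of the periodic wave that was anticipated in [4].

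In the RW the density dip is of order $d$, so it needs a finer estimate. Let $\mu=|v|^2/\tau$. Equation (13) gives
$$|\psi-\hat\psi|^2=\mu^2-4\varepsilon^2,\qquad |\psi|^2-|\hat\psi|^2=\mu^2-4\varepsilon^2-4\mu\,\frac{\operatorname{Re}(\hat\psi\bar v_1v_2)}{|v|^2}. \tag{23}$$
For the RW, $H=C^{-1}\beta^{-\sigma_3}q^{\sigma_1}\zeta^{\sigma_3/4}$. Inserting (16) and (17), we find
$$\frac{\operatorname{Re}(\hat\psi\bar v_1v_2)}{|v|^2}=\frac{\sqrt\rho\operatorname{Re}\omega}{1+|\omega|^2}+O(1/t),\qquad \omega=\sqrt{\frac{b-z}{z-r_+}}\;\frac{V+\tanh\ln q}{1+V\tanh\ln q},\quad V=\frac{w'}{\sqrt\zeta\,w}, \tag{24}$$
with $q$ and $\zeta$ evaluated at $z$.

In the present zone $V=1+O(1/\Theta)$, so the left side of (24) equals $\frac\kappa2[1+O(1/\Theta)]$. Also $\mu=\kappa(1+\tanh y)[1+O(1/\Theta)]$. Hence
$$|\psi|^2=\rho-\kappa^2\big[\operatorname{sech}^2y+O(1/\Theta)\big]. \tag{25}$$

Because $K\asymp(|t|/\Theta)^{2/3}$, Eq. (19) gives $y=\Theta-\frac13\ln\Theta-\frac13\Lambda+O(1)$. For large $\Lambda$ the soliton therefore lies well inside the zone, at $\Theta=\frac13\ln(T/|t|)+O(\ln\Lambda)$, in both the RW and the DSW. The quantity that modulation theory conserves thus decreases logarithmically in time. In the RW the soliton amplitude is
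$$\kappa^2=\Big[\frac{\lambda_0-r_+}{3t}\,\ln\frac Tt\Big]^{2/3}\Big[1+O\Big(\frac{\ln\Lambda}{\Lambda}\Big)\Big]. \tag{26}$$
This agrees with the prediction of (8) to leading order only while $\ln t\ll X$.

### D. Dissolution

We now drop the restriction $|t|\ll T$ and consider $b$ near $\lambda_0$. Let $Z$ be whichever of $\zeta(z)$ and $\overline{\zeta(z)}$ lies in the upper half-plane. Assume only that
$$E=|t|^{-1/3}(1+|Z|)^{1/2}\asymp|t|^{-1/3}+|b-z|^{1/2}$$
is small. Then $\operatorname{Im}Z=\delta[1+O(E^2)]$, while $\operatorname{Re}Z$ measures the distance from the ray $b=\lambda_0$ on the scale $|t|^{1/3}$.

With $w_0=\operatorname{Bi}-i\operatorname{Ai}$, define
$$M(Z)=\frac{\operatorname{Im}Z}{\operatorname{Im}[w_0'(Z)/w_0(Z)]}=\frac{|w_0(Z)|^2}{\int_0^\infty|w_0(Z-l)|^2\,dl}. \tag{27}$$
The two forms agree by the Airy equation. Tau functions built from integrals of squared Airy functions are familiar from the cylindrical KdV equation [21,22].

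The function $w_0\propto\operatorname{Ai}(e^{-2\pi i/3}Z)$ has no zeros for $\operatorname{Im}Z\ge0$, so $w_0'/w_0=O((1+|Z|)^{1/2})$ there. Restricting the integral in (27) to $l\le(1+|Z|)^{-1/2}$ gives the same bound for $M$.

By (17), $v=(R\tilde H)(z)\,|t|^{\sigma_3/6}\mathbf w$ and $\sigma_1\bar v=(R\tilde H)(\bar z)\,|t|^{\sigma_3/6}\bar{\mathbf w}$. The two values of $R\tilde H$ differ by $O(\varepsilon)$. Therefore
$$2\varepsilon\tau=\pi\operatorname{Im}(\bar w_0w_0')+O(\varepsilon|v|^2),\qquad |v|^2=\tfrac\pi2|t|^{1/3}\,|\tilde H(b)e_1|^2\,|w_0|^2\,[1+O(E)].$$
We divide these and use $\delta/\varepsilon=(\Gamma|t|)^{2/3}$ and the bound on $M$. This gives $\mu=\alpha|t|^{-1/3}M(Z)[1+O(E)]$, where $\alpha=\Gamma^{-2/3}|\tilde H(b)e_1|^2$. By (16) and (23),
$$|\psi-\psi^0|=\frac{\alpha}{|t|^{1/3}}\,M(Z)\,[1+O(E)]+O(\eta+1/|t|). \tag{28}$$
For the RW we may take $\alpha=[2(\lambda_0-r_+)/3]^{1/3}$. For the DSW, $\alpha\asymp1$ is periodic in the phase $\Omega$ of the oscillations. Equation (28) has no upper limit on $|t|$.

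In the RW, $\omega=O(E)$, and the left side of (24) equals $\frac12\alpha t^{-1/3}\operatorname{Re}(w_0'/w_0)+O(E^2)$. Differentiating (27) with respect to $\operatorname{Re}Z$ gives $M'=2M\operatorname{Re}(w_0'/w_0)-M^2$. Equation (23) then yields
$$|\psi|^2=\rho-\frac{\alpha^2}{t^{2/3}}\,M'(Z)+O(E^3). \tag{29}$$

It remains to examine large $\delta$. We have $w_0'/w_0=\sqrt Z+O(1/|Z|)$, and this expansion can be differentiated. In the sector $\arg Z\le\pi/4$, $w_0'/w_0$ differs by an exponentially small amount from the real-analytic function $\operatorname{Bi}'/\operatorname{Bi}$. The imaginary part of the remainder therefore gains a factor $\delta/|Z|$ there. From (27), uniformly in $\operatorname{Re}Z$,
$$M=2\operatorname{Re}\sqrt Z\,\big[1+O(T/|t|)\big],\qquad M'=\operatorname{Re}\big(Z^{-1/2}\big)\big[1+O(T/|t|)\big]. \tag{30}$$

Equations (22), (28) and (30) identify $T$ as the lifetime of the soliton.

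- For $|t|\ll T$, the difference $\psi-\psi^0$ contains the sharp tanh front of a soliton.
- For $|t|\asymp T$, the front is replaced by the profile $M$ with $\operatorname{Im}Z\asymp1$.
- For $|t|\gg T$, the envelope in (28) depends only on $Z|t|^{-2/3}$, which is a function of $x/t$. No soliton front remains, and the disturbance spreads over a length of order $\varepsilon|t|$.

The disagreement with modulation theory is visible in the RW density. Fix $t/T$ large and let $X\to\infty$. Equation (8) predicts a dip of depth $\asymp X^{2/3}t^{-2/3}$ at $\operatorname{Re}Z\asymp X^{2/3}$. By (29) and (30), the true deviation is $O((T/t)^{1/3}t^{-2/3})$ throughout $|Z|\le X$.

The exponent in (21) and the profile (27) are the same for the RW and the DSW. Hydrodynamic reciprocity therefore extends to the decay of trapped solitons, with $T_{\rm RW}/T_{\rm DSW}=\Gamma_{\rm DSW}/\Gamma_{\rm RW}$.

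## IV. Conclusion

We have derived the interaction of a dark soliton with a hydrodynamic barrier directly from the NLS equation. The central result is the phase relation $y=0$, with $y$ given by (19). For tunneling, it confirms the relations of [4] and supplies the shape-dependent shift in (20). For trapping, its correction term is unbounded in time. The soliton decays according to (26) in a RW, and in both RWs and DSWs it dissolves at the time (21), which is fixed by the width of a scattering resonance.

The proofs use integrability, a large initial separation, and barriers that are exactly plane waves outside a bounded interval. We have not treated the passage of the soliton across the edges of a RW or a DSW, or the threshold $\lambda_0=s_-$. Whether trapping has a similar lifetime in non-integrable media, such as those with saturable nonlinearity, remains open.

## Appendix: Proof of Eqs. (16)–(18)

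We use nonlinear steepest descent [17], as applied to NLS steps in [13–15]. We work directly with the Jost solutions in order to obtain uniformity in $X$.

*Signs of the phase.* Removing $B$ from the strip $|\operatorname{Im}\lambda|<h$ leaves two half-strips. Let $\Sigma_+$ be the one on which $\varsigma(\operatorname{Re}\lambda-b)<0$, and $\Sigma_-$ the other. In each of the three regions, the bands and gaps of $\Psi_\pm$ within $\Sigma_\pm$ coincide with the local ones.

The polynomial $Y\theta_\lambda$ vanishes only inside the gaps and, for the RW and the DSW, at $b$. Inspection of its sign shows that $\pm\theta_\lambda>0$ on the bands in $\Sigma_\pm$, and $\pm\operatorname{Im}\theta>0$ on the gaps in $\Sigma_\pm$. At each fixed edge, $\theta$ has a nondegenerate square-root singularity. Hence, for small $h$, $\pm\operatorname{Im}\theta\ge0$ in the upper half of $\Sigma_\pm$. On its upper boundary, $\pm\operatorname{Im}\theta\ge c_2|t|(1+|\lambda|)$ with $c_2>0$.

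*The scalar factors.* Let $\Delta=ap$. By the Plemelj formula, $\operatorname{Re}(\ln S/Y)=0$ on $(-\infty,b)$ and $\operatorname{Re}(\ln(a/S)/Y)=0$ on $(b,\infty)$. The only exception is the DSW gap $(r_-,s_-)$, where $S$ has a constant phase.

Since $Y$ is real on bands and imaginary on gaps, $p$ is unimodular on the bands and positive on the gaps on the $\Sigma_+$ side of $b$. The same holds for $\Delta$ on the $\Sigma_-$ side, up to that constant phase.

The singularities of $\ln a$ are at worst logarithmic. By reflection, $\ln p$ and $\ln\Delta$ are therefore, near each edge on their respective sides, a constant plus $Y$ times an analytic function. In particular they are bounded. For the RW and the DSW, $q$ is positive on the gap part of $J$ and unimodular on the band part, so $\ln q/Y$ is analytic in $B$.

For large $\lambda$ in the strip, $aa^*=1+A_{12}A_{21}=1+O(\lambda^{-2})$. Hence $S$ tends to a unimodular constant; for the DSW this uses the vanishing of the total density.

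To compare with the barrier, write the real part in (14) as half the sum of two conjugate terms. Deform their contours above and below the branch points and the real zeros of $a$. Then (12) shows that $\ln S$, its limit at infinity, and $\Omega$ differ by $O(\eta)$ from their barrier values. The bounds on the contours used below are thus uniform in $X$.

*Outside the box.* In the upper half-plane, set
$$W=\Psi_+p^{\sigma_3}\ \text{ in }\Sigma_+,\qquad W=\Psi_-\Delta^{\sigma_3}\ \text{ in }\Sigma_-,\qquad W=(pf,\,g/\Delta)\ \text{ for }\operatorname{Im}\lambda>h.$$
Put $R=We^{-i\theta\sigma_3}N^{-1}$, and extend it by $R(\lambda)=\sigma_1\overline{R(\bar\lambda)}\sigma_1$. By uniqueness, $N$ has the same symmetry.

On the real axis, $We^{-i\theta\sigma_3}$ has the same jumps as $N$. At an edge, $R$ grows at most like an inverse square root. Hence $R$ is analytic in $\Sigma_\pm$.

The scattering relation gives
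$$(pf,\,g/\Delta)=\Psi_+p^{\sigma_3}\begin{pmatrix}1&-A_{12}/(ap^2)\\0&1\end{pmatrix}=\Psi_-\Delta^{\sigma_3}\begin{pmatrix}1&0\\ \Delta^2A_{21}/a&1\end{pmatrix}. \tag{A1}$$
In the jumps of $R$, the two off-diagonal entries are multiplied by $e^{2i\theta}$ and $e^{-2i\theta}$, respectively. The jumps on the horizontal boundaries of $\Sigma_\pm$ are therefore exponentially close to $I$. Equation (A1) also shows that $R$ is bounded at infinity within the strips.

*Inside the box: plateau.* We continue to use $W=(pf,g/\Delta)$. Since $f^*=-f$, $g^*=g$ and $p,\Delta>0$ on $J$, the matrix $R$ has no jump across $J$. Both vertical sides of $B$ meet the gap, so by (A1) the jumps there are also exponentially close to $I$.

*Inside the box: RW and DSW.* On the gap part of $J$ we have $\sigma_1\bar N=-N\sigma_3$, $\bar C=-C\sigma_3$ and $q,\zeta>0$. On the band part, $\sigma_1\bar N=N\sigma_1$, $|q|=1$, and complex conjugation exchanges the columns of $\zeta^{-\sigma_3/4}C$. In both cases $\sigma_1\bar H=H$.

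Thus $H$ extends analytically by reflection. Its singularity at $b$ is at most an inverse square root, and hence removable. The maximum principle bounds $\tilde H^{\pm1}$. The same argument with $q=1$ gives the factorization of $N$ used in Sec. III C.

Let $\tilde{\mathbf w}$ be defined like $\mathbf w$, with $\operatorname{Bi}-i\varsigma\operatorname{Ai}$ in place of $w$. In $B$, set
$$R=(G^*,G)\,(\tilde{\mathbf w},\mathbf w)^{-1}H^{-1}.$$
This matrix is analytic, the columns of $RH$ are fixed by $*$, and $G=RH\mathbf w$. Since $\det(G^*,G)=1$ and $\det(\tilde{\mathbf w},\mathbf w)=-i\varsigma$, we have $\det RH=i\varsigma$.

The relations $f^*=-f$ and $\tilde g=g^*$ give $f=ag^*-a^*g$. Therefore
$$(pf,\,g/\Delta)=(G^*-G,\,G)\,q^{\sigma_3},\qquad \Psi_-\Delta^{\sigma_3}=(G^*,G)\,q^{\sigma_3}. \tag{A2}$$
The Airy asymptotics read
$$(\tilde{\mathbf w}-\mathbf w,\,\mathbf w)=\zeta^{-\sigma_3/4}C\,\big[I+O(|\zeta|^{-3/2})\big]\,e^{i\theta\sigma_3} \tag{A3}$$
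in closed subsectors of $-\pi<\varsigma\arg\zeta<\pi/3$. The same formula holds for $(\tilde{\mathbf w},\mathbf w)$ near $\varsigma\arg\zeta=-\pi$.

On $\partial B$ we have $|\zeta|^{3/2}\asymp|t|$. In the upper half-plane, the first form of (A3) applies on the top of $B$ and on the side facing $\Sigma_+$. On that side the additional triangular factor from (A1) is exponentially close to $I$. The second form applies on the side facing $\Sigma_-$. By (A2), the jump of $R$ across $\partial B$ is $I+O(1/|t|)$.

*The small-norm estimate.* In all three regions, $R$ is bounded and has unit determinant. The large-$\lambda$ behavior of $f$ and $g$ is inherited by $\hat\psi$, because $D\to I$ as $\lambda\to\infty$. It gives $R\to e^{i\chi\sigma_3}$ as $\lambda\to i\infty$, with $\chi$ real.

The jumps of $R$ lie on a fixed contour. They differ from $I$ in $L^1\cap L^\infty$ by $O(1/|t|)$, or by $O(e^{-c_1t})$ on the plateau. The associated Cauchy integral equation is then solved by a Neumann series. Away from the contour it gives
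$$R=e^{i\chi\sigma_3}\Big[I+O\Big(\frac1{|t|(1+|\lambda|)}\Big)\Big],$$
with the corresponding exponential bound on the plateau. This proves (17) and (18).

The formula $\hat\psi=-2i\lim\lambda g_1/g_2$ gives the first equality in (16). The whole argument applies equally to $\psi^0$. The phase $\chi$ depends on the data only through the far-field phases and $\Delta(\infty)$, and these, like $\Omega$, change by $O(\eta)$. This gives the second equality in (16).
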